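\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,bbm,tikz-cd}
\usepackage[left=1in,top=2.5cm,right=1in,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}\newcommand{\bZ}{\mathbb Z}
\newcommand{\un}{\mathbbm 1}\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathrm{Set}}\newcommand{\Ab}{\mathrm{Ab}}\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\QCoh}{\mathrm{QCoh}}\newcommand{\Prof}{\mathrm{Prof}}\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\VCat}{\cV\text{-}\Cat}\newcommand{\hD}{\widehat{\cD}}
\DeclareMathOperator{\El}{El}\DeclareMathOperator{\el}{el}
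\DeclareMathOperator*{\colim}{colim}
\newlist{rome}{enumerate}{1}\setlist[rome]{label=\upshape(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The enriched Grothendieck construction]{The enriched Grothendieck construction\\ and the bases that admit it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a locally presentable symmetric monoidal closed category $\cV$, every $\cV$-profunctor has a $\cV$-category of elements. We determine all $\cV$ for which this construction identifies profunctors with two-sided discrete fibrations up to Morita equivalence. Among additive bases, these are exactly the Grothendieck abelian categories generated by dualizable objects. Among bases without a zero object, they are exactly the Grothendieck toposes generated by dualizable objects. Thus modules, chain complexes and representations have an enriched Grothendieck construction, quasi-coherent sheaves have one precisely under the resolution property, and $\Set$ is the only non-trivial cartesian example.

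We also determine the bases over which, in the presence of suitable absolute colimits, representability is detected by terminal objects, and those over which every weighted limit is conical.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The unenriched picture}
Much of elementary category theory rests on the passage from a presheaf to its category of elements. It identifies presheaves with discrete fibrations, it turns a representation into a terminal object, and it turns a weighted limit into a conical one. In its two-variable form \cite{Str74}, it identifies profunctors $\cA^{\op}\times\cB\to\Set$ with the spans $\cA\leftarrow\cE\to\cB$ known as \emph{two-sided discrete fibrations}. These spans make sense in any $2$-category, and through them the calculus of profunctors can be recovered from the comma objects of $\Cat$.

\subsection*{Enriched categories}
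Moser--Sarazola--Verdugo \cite{MSV} ask what remains of this when $\Set$ is replaced by a monoidal category $\cV$. Their three questions are the following.
\begin{enumerate}[label=(\Alph*)]
\item Are $\cV$-presheaves equivalent to some kind of fibration?
\item Is $\cV$-representability detected by terminal objects?
\item Do weighted $\cV$-limits reduce to conical ones?
\end{enumerate}
They give positive answers for cartesian closed extensive $\cV$, using a category of elements that is internal to $\cV$ rather than enriched in it. This follows work of Grandis--Par\'e \cite{GP} and clingman--Moser \cite{cM} for $\cV=\Cat$, and it has an $(\infty,n)$-categorical counterpart \cite{MRR}. These results do not reach abelian groups, chain complexes or any other linear base. The construction of Beardsley--Wong \cite{BW} has a different input, namely a pseudofunctor from an ordinary category to $\VCat$.

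For general $\cV$, the accepted position since Street \cite{Str80} has been that discrete fibrations in $\VCat$ are the wrong notion, and that profunctors must be encoded by codiscrete cofibrations; see \cite{LR}. Similarly, conical limits are inadequate in general \cite[\S 3.9]{Kelly}, and the pointwise Kan extensions defined by comma objects in $\VCat$ are not the usual ones \cite{Kou}.

We show that, for a large class of bases, all these failures are caused by missing absolute colimits, and we determine this class.

\subsection*{The case \texorpdfstring{$\cV=\Ab$}{V=Ab}}
An abelian group $X$ is a profunctor from the ring $\bZ$ to itself. It has an evident $\Ab$-category of elements, whose objects are the $x\in X$ and whose morphisms $x\to y$ are the pairs of integers $(m,n)$ with $my=nx$. This category does not remember the addition of $X$. For instance, the function $\bZ^2\to\bZ$ which is the identity on the first axis and zero elsewhere induces a map of categories of elements.

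The remedy is to replace $\bZ$ by the Morita equivalent category of finitely generated free abelian groups. Elements of $X$ then become matrices with entries in $X$, as in Drozd's treatment of matrix problems \cite{Drozd}, and addition is recovered from direct sums. For a general base, the Cauchy completion of the unit is the category $\cD$ of dualizable objects, so the available elements of $X$ are the maps $d\to X$ with $d\in\cD$.

A second difficulty appears when the unit is not projective, as for quasi-coherent sheaves on a projective variety. A discrete fibration then determines only a presheaf on $\cD$, whereas objects of $\cV$ give sheaves. We will see that Cauchy completion of the total category performs the required sheafification.

\subsection*{New results for general \texorpdfstring{$\cV$}{V}}
Let $\cV$ be a locally presentable symmetric monoidal closed category. Call a $\cV$-category \emph{saturated} if it has tensors by dualizable objects, a zero object when $\cV$ has one, and direct sums when $\cV$ has them. Every Cauchy complete $\cV$-category is saturated, so up to Morita equivalence this is no restriction. A presheaf of sets on $\cD$ is \emph{linear} if it sends these zero objects and direct sums to products.

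A profunctor $P\colon\cA^{\op}\otimes\cB\to\cV$ has a $\cV$-category of elements $\El P\to\cA\times\cB$, which is a two-sided discrete fibration in $\VCat$. The functor $\El$ has a left adjoint $\cE\mapsto|\cE|$, called \emph{realization}. We say that $\cV$ \emph{has a Grothendieck construction} if, over all saturated $\cA$ and $\cB$, the counit $|\El P|\to P$ is invertible for every $P$, and the unit $\cE\to\El|\cE|$ is a Morita equivalence for every saturated two-sided discrete fibration $\cE$. Our main result, proved as Theorem~\ref{thm:main} and Corollary~\ref{cor:giraud}, classifies these bases.

\begin{theoremA}\label{thmA}
The base $\cV$ has a Grothendieck construction if and only if $X\mapsto\cV(-,X)$ exhibits $\cV$ as a left exact localization of the category of linear presheaves on $\cD$. In particular:
\begin{rome}
\item an additive $\cV$ has a Grothendieck construction if and only if it is a Grothendieck abelian category generated by its dualizable objects;
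\item a base $\cV$ without a zero object has a Grothendieck construction if and only if it is a Grothendieck topos generated by its dualizable objects.
\end{rome}
\end{theoremA}

No exactness is assumed of $\cV$: the axioms of Grothendieck and Giraud are consequences of a statement about fibrations. For Cauchy complete $\cV$-categories the Morita equivalences become isomorphisms, and we obtain the following answer to (A); see Theorem~\ref{thm:cauchy}.

\begin{theoremA}\label{thmB}
Suppose that $\cV$ is a Grothendieck abelian category or a Grothendieck topos. The following are equivalent:
\begin{rome}
\item the dualizable objects generate $\cV$,
\item for all Cauchy complete $\cA$ and $\cB$, the functor $\El$ is an equivalence between $\cV$-profunctors $\cA^{\op}\otimes\cB\to\cV$ and Cauchy complete two-sided discrete fibrations $\cE\to\cA\times\cB$,
\item every profunctor between Cauchy complete $\cV$-categories is the realization of some span.
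\end{rome}
In this case, $\cV$-presheaves on any small $\cV$-category $\cC$ are equivalent to Cauchy complete two-sided discrete fibrations over $\overline{\cC}\times\cD$, where $\overline\cC$ is the Cauchy completion of $\cC$.
\end{theoremA}

This covers linear categories, dg categories, and categories enriched in representations or in Mackey functors. For quasi-coherent sheaves on a quasi-compact quasi-separated scheme, condition (i) is the resolution property \cite{Totaro}. At the other extreme, $\Set$ is the only non-trivial cartesian base with a Grothendieck construction. Thus the internal theory of \cite{MSV} and the enriched theory developed here meet only in the classical case.

Several ideas in the proofs have precedents. That sheaves are Cauchy complete enriched categories is due to Walters \cite{Walters}, for enrichment in a bicategory of relations. Topologies on additive rigid categories defined by maps onto the unit are used by Sch\"appi \cite{Sch} and Coulembier \cite{Cou}. Our Lemma~\ref{lem:morita} adapts the classical fact that a surjective pairing in a Morita context is bijective \cite[Ch.~II]{Bass}.

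\subsection*{Representability and weighted limits}
Questions (B) and (C) hold under weaker conditions on $\cV$, which we also determine. The next statement combines Theorems~\ref{thm:dense} and~\ref{thm:conical} and Corollary~\ref{cor:kan}.

\begin{theoremA}\label{thmC}
The following are equivalent:
\begin{rome}
\item the dualizable objects are dense in $\cV$,
\item the functor $\El$ is fully faithful on profunctors between saturated $\cV$-categories,
\item for every weight $W$ on a saturated $\cV$-category, $W$-weighted cones are the same as conical cones over the ordinary category of elements of $W$.
\end{rome}
In this case, Street's pointwise Kan extensions in the $2$-category of saturated $\cV$-categories agree with the usual enriched ones.
\end{theoremA}

Finally, we prove the following as Theorem~\ref{thm:rep}.

\begin{theoremA}\label{thmD}
Representations of presheaves on saturated $\cV$-categories are the same as terminal objects of their ordinary categories of elements if and only if the dualizable objects form a strong generator of $\cV$.
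\end{theoremA}

The closest earlier work is that of Lack--Tendas \cite{LT}. For particular classes of bases, they use direct sums and tensors by dualizable objects to write a flat weight as a conical colimit over its ordinary category of elements. The implication (i)$\Rightarrow$(iii) of Theorem~\ref{thmC} develops this idea. The sufficiency in Theorem~\ref{thmD} is the familiar use of tensors to detect enriched universal properties, as in \cite[Theorem~E]{MSV}. The main new results are Theorems~\ref{thmA} and~\ref{thmB} and the converse statements.

We do not treat non-symmetric or $\infty$-categorical bases. Our negative results do not concern lax Grothendieck constructions such as \cite{Buckley}, which are not discrete fibrations.

\section{Enriched categories and dualizable objects}

Throughout the paper, $\cV$ is a locally presentable symmetric monoidal closed category, with unit $\un$, internal hom $[-,-]$ and hom-sets $\cV(-,-)$. We recall absolute colimits in \S\ref{sub:abs}, prove a criterion for Morita equivalence in \S\ref{sub:cov}, and define a topology on the dualizable objects in \S\ref{sub:sh}.

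\subsection{Absolute colimits}\label{sub:abs}
We follow \cite{Kelly}. All $\cV$-categories are small, apart from $\cV$, presheaf categories, and the targets of diagrams in \S\ref{sub:conical}. We write $\cC_0$ for the underlying category of $\cC$ and $y\colon\cC\to\cP\cC=[\cC^{\op},\cV]$ for the Yoneda embedding. For a $\cV$-valued $\cV$-functor $F$, we write $F_0=\cV(\un,F-)$ for the underlying set-valued functor.

The dualizable objects of $\cV$ are essentially small, since $\cV(d,-)\cong\cV(\un,d^\vee\otimes-)$ shows that they are $\kappa$-presentable whenever $\un$ is. We fix a small full sub-$\cV$-category $\cD\subset\cV$ that represents them all and is closed under tensor products and duals.

We call $\cV$ \emph{pointed} if it has a zero object, and \emph{semiadditive} if it has finite direct sums.

\begin{defn}
A $\cV$-category is \textbf{saturated} if it has, in the enriched sense,
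\begin{rome}
\item tensors $d\otimes c$ by all $d\in\cD$,
\item an initial object, in case $\cV$ is pointed,
\item binary coproducts, in case $\cV$ is semiadditive.
\end{rome}
\end{defn}

These colimits are absolute: all $\cV$-functors preserve them, and they are also limits \cite{Str83}. In particular, a tensor by $d^\vee$ is a cotensor by $d$, and the opposite of a saturated $\cV$-category is saturated. A $\cV$-category is \emph{Cauchy complete} if it has all absolute colimits. The Cauchy completion $\overline\cC$ of $\cC$ is essentially small \cite{Johnson}, and $\cD$ is the Cauchy completion of the unit $\cV$-category.

Let $\cC$ be saturated and $F\in\cP\cC$. Since $y(d\otimes c)\cong d\otimes yc$, there is a bijection
\begin{equation}\label{eq:points}
\cV(d,Fc)\cong F_0(d\otimes c),
\end{equation}
natural in $d$, $c$ and $F$. In particular, maps $d\to\cC(c,c')$ are morphisms $d\otimes c\to c'$. Under this bijection, the enriched composite of $d\to\cC(c,c')$ and $d'\to\cC(c',c'')$ is $d'\otimes d\otimes c\to d'\otimes c'\to c''$.

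\subsection{Covers of the unit}\label{sub:cov}
A family of maps in $\cV$ with common codomain is a \emph{cover} if it is jointly strongly epic, that is, if it does not factor through a proper subobject. Colimit cocones are covers. Covers are jointly epic, they compose, and they are preserved by the left adjoints $X\otimes-$.

\begin{lemma}\label{lem:local}
Let $(u_k\colon X_k\to\un)_k$ be a cover and $m\colon Y\to Z$ be a map. Suppose that there are maps $r_k\colon X_k\otimes Z\to Y$ with
\[ m\circ r_k=u_k\otimes Z \quad\text{and}\quad r_k\circ(X_k\otimes m)=u_k\otimes Y. \]
Then $m$ is invertible.
\end{lemma}

\begin{proof}
If $f,g\colon T\to Y$ satisfy $mf=mg$, the second equation gives $f\circ(u_k\otimes T)=g\circ(u_k\otimes T)$ for all $k$, so $f=g$. Hence $m$ is monic. By the first equation, the cover $(u_k\otimes Z)_k$ factors through $m$.
\end{proof}

A $\cV$-functor $i\colon\cE\to\cC$ is a \emph{Morita equivalence} if restriction $\cP\cC\to\cP\cE$ is an equivalence. Restriction and its left adjoint are cocontinuous, so their unit and counit can be tested on representables. Thus $i$ is a Morita equivalence if and only if it is fully faithful and all the composition maps
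\[ \mu_{c,w}\colon J(c,w):=\int^{e}\cC(ie,w)\otimes\cC(c,ie)\longrightarrow\cC(c,w) \]
are invertible.

\begin{lemma}\label{lem:morita}
Let $i\colon\cE\to\cC$ be fully faithful. Suppose that every $w\in\cC$ admits a cover $(u_k\colon X_k\to\un)_k$ such that each $\id_w\circ u_k\colon X_k\to\cC(w,w)$ factors through $\mu_{w,w}$. Then $i$ is a Morita equivalence.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\rho$ be the actions of $\cC$ on $J$ by postcomposition and precomposition. The map $\mu$ respects both. We have
\[ \lambda\circ(\mu\otimes\id)=\rho\circ(\id\otimes\mu)\colon J(w,w)\otimes J(c,w)\to J(c,w). \]
Indeed, on $\cC(ie',w)\otimes\cC(w,ie')\otimes\cC(ie,w)\otimes\cC(c,ie)$ the two middle factors compose into $\cC(ie,ie')\cong\cE(e,e')$, and the equation is then the defining relation of the coend.

Choose $s_k\colon X_k\to J(w,w)$ with $\mu s_k=\id_w\circ u_k$, and put $r_k=\rho\circ(s_k\otimes\id)\colon X_k\otimes\cC(c,w)\to J(c,w)$. Then $\mu r_k=u_k\otimes\id$ and $r_k\circ(\id\otimes\mu)=\lambda\circ(\mu s_k\otimes\id)=u_k\otimes\id$. So $\mu_{c,w}$ is invertible by Lemma~\ref{lem:local}.
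\end{proof}

\subsection{Linear sheaves}\label{sub:sh}

\begin{notation}
Let $\hD=[\cD_0^{\op},\Set]$, with Yoneda embedding $h$. The \textbf{nerve} $N\colon\cV\to\hD$ sends $X$ to $\cV(-,X)$. Its left adjoint $L$ sends $Q$ to the colimit of $d$ over the elements $(d,x)$ of $Q$. We say that $\cD$ \emph{generates} if $N$ is faithful, is a \emph{strong generator} if $N$ is conservative, and is \emph{dense} if $N$ is fully faithful.
\end{notation}

\begin{defn}
A presheaf $Q\in\hD$ is \textbf{linear} if $Q(0)$ is a singleton in case $\cV$ is pointed, and $Q(d\oplus d')\to Q(d)\times Q(d')$ is always bijective in case $\cV$ is semiadditive. We write $\Lin(\cD)\subset\hD$ for the full subcategory of linear presheaves, which is closed under limits. We use the same term for presheaves on $\cC_0$, for any saturated $\cC$.
\end{defn}

\begin{defn}
A sieve $R$ on $d\in\cD_0$ is \textbf{covering} if the maps $u\colon c\to\un$ of $\cD_0$ for which $u\otimes d\colon c\otimes d\to d$ lies in $R$ form a cover in $\cV$.
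\end{defn}

\begin{prop}\label{prop:sheaves}
The covering sieves form a Grothendieck topology on $\cD_0$. Moreover:
\begin{rome}
\item every nerve $NX$ is a linear sheaf,
\item if $Q$ is a linear sheaf, then so is $Q(-\otimes d)$ for every $d\in\cD$,
\item the sheafification of a linear presheaf is linear.
\end{rome}
\end{prop}

\begin{proof}
Maximal sieves are covering. For $f\colon d'\to d$ and $u\colon c\to\un$ we have $f\circ(u\otimes d')=(u\otimes d)\circ(c\otimes f)$, so covering sieves are stable under pullback. Suppose that $R$ covers $d$ and that $f^*R'$ is covering for all $f\in R$. For each $u$ with $u\otimes d\in R$, the maps $v$ with $v\otimes u\otimes d\in R'$ form a cover. As covers compose, the maps $v\otimes u$ form a cover, so $R'$ is covering.

(i) Linearity is clear. We must show that $m\colon LR\to d$ is invertible for every covering sieve $R$ on $d$. Write $\iota_f\colon d'\to LR$ for the coprojection of $f\colon d'\to d$ in $R$. For $u\colon c\to\un$ with $u\otimes d\in R$, put $r_u=\iota_{u\otimes d}$. Then $mr_u=u\otimes d$. Also $r_u\circ(c\otimes m)=u\otimes LR$, because both sides give $\iota_{u\otimes f}$ when precomposed with $c\otimes\iota_f$. Now apply Lemma~\ref{lem:local}.

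(ii) Put $S_dQ=Q(-\otimes d)$. This functor preserves linearity. A map $Q\to Q'$ is locally surjective exactly when, for each $x\in Q'(c)$, the maps $u$ for which $x\cdot(u\otimes c)$ is in the image form a cover. Local injectivity has a similar description. Hence $S_d$ preserves locally bijective maps. Sheaves are the presheaves orthogonal to these maps, and $S_d$ is right adjoint to $S_{d^\vee}$. So $S_d$ preserves sheaves.

(iii) By the proof of (ii), the functors $S_d$ commute with sheafification. Linearity of $Q$ says that $S_0Q$ is terminal in the pointed case, and that $S_{d\oplus d'}Q\to S_dQ\times S_{d'}Q$ is invertible in the semiadditive case. Sheafification preserves finite products, and hence these conditions.
\end{proof}

\section{Enriched Grothendieck construction}

We define the $\cV$-category of elements and its left adjoint in \S\ref{sub:def}. In \S\ref{sub:fib} we study saturated discrete fibrations.

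\subsection{Definition}\label{sub:def}
Write $\Prof(\cA,\cB)$ for the category of $\cV$-functors $P\colon\cA^{\op}\otimes\cB\to\cV$. The actions on $P_0$ are denoted by $x\cdot f$ and $g\cdot x$.

\begin{defn}
The \textbf{$\cV$-category of elements} $\El P$ is the comma object of $y\colon\cA\to\cP\cA$ and the $\cV$-functor $\cB\to\cP\cA$, $b\mapsto P(-,b)$. Its objects are the triples $z=(a,b,x)$ with $x\in P_0(a,b)$, and its hom-objects are the pullbacks
\[\begin{tikzcd}
(\El P)(z,z')\ar[r]\ar[d] & \cB(b,b')\ar[d,"{-\cdot x}"]\\
\cA(a,a')\ar[r,"{x'\cdot -}"'] & P(a,b').
\end{tikzcd}\]
Composition is inherited from the cartesian product $\cA\times\cB$, and we write $(p,q)\colon\El P\to\cA\times\cB$ for the projection.
\end{defn}

In double-categorical terms, $\El P$ is the tabulator of $P$.

\begin{lemma}\label{lem:create}
Let $W$ be an absolute weight. If $\cA$ and $\cB$ have $W$-weighted colimits, then so does $\El P$. In particular, $\El P$ is saturated, or Cauchy complete, whenever $\cA$ and $\cB$ are.
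\end{lemma}

\begin{proof}
Given a diagram $G$ in $\El P$, put $a=W*pG$ and $b=W*qG$. Both colimits are preserved in $\cP\cA$, so the transformation $ypG\Rightarrow P(-,qG)$ induces $x\colon ya\to P(-,b)$. For any $z'$, the cospan defining the hom-object from $(a,b,x)$ to $z'$ is the $W$-weighted limit of the cospans defining $(\El P)(G-,z')$. Weighted limits commute with pullbacks, so $(a,b,x)=W*G$.
\end{proof}

\begin{defn}
The \textbf{realization} of a span $(p,q)\colon\cE\to\cA\times\cB$ is the profunctor
\[ |\cE|(a,b)=\int^{e}\cB(qe,b)\otimes\cA(a,pe). \]
\end{defn}

By the Yoneda lemma, a map $|\cE|\to P$ is a $\cV$-natural family $\un\to P(pe,qe)$. This is the same as a $\cV$-functor $\cE\to\El P$ over $\cA\times\cB$. We therefore have an adjunction
\[ |-|\colon\VCat_{/\cA\times\cB}\rightleftarrows\Prof(\cA,\cB)\colon\El, \]
whose unit and counit we denote by $\eta$ and $\varepsilon$.

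\begin{ex}\label{ex:PX}
Restriction to $\un\in\cD$ is an equivalence $\Prof(\cC,\cD)\simeq(\cP\cC)_0$. Its inverse sends $F$ to the profunctor $(c,b)\mapsto Fc\otimes b$. The fiber over $\un$ of the underlying functor of $q$ is then the ordinary category of elements of $F_0$.

In particular, $\Prof(\cD,\cD)\simeq\cV$. An object $X$ corresponds to $P_X(a,b)=[a,X\otimes b]$, and the objects of $\El P_X$ are the maps $a\otimes b^\vee\to X$. In our running examples they are as follows.
\begin{enumerate}
\item For $\cV=\Set$, they are the elements of $X$.
\item For $\cV=\Ab$, they are the finite matrices with entries in $X$.
\item For $\cV=\QCoh(S)$, with $S$ a quasi-compact quasi-separated scheme, they are the global sections of $a^\vee\otimes X\otimes b$ for vector bundles $a$ and $b$.
\end{enumerate}
\end{ex}

\subsection{Discrete fibrations}\label{sub:fib}
For $\cV=\Set$ we write $\el$ instead of $\El$. Thus a morphism $(a,b,x)\to(a',b',x')$ of $\el Q$ is a pair $(f,g)$ with $x'\cdot f=g\cdot x$. An ordinary span is a two-sided discrete fibration when it is isomorphic to some $\el Q$. Its ordinary realization is then $Q$; see \cite{Str74,LR}.

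\begin{defn}[\cite{Str74}]
A span $\cE\to\cA\times\cB$ in $\VCat$ is a \textbf{two-sided discrete fibration}, or simply a \textbf{discrete fibration}, if every $\VCat(\cT,-)$ sends it to an ordinary two-sided discrete fibration. We call it saturated, or Cauchy complete, if $\cE$ is.
\end{defn}

The span $\El P$ is a discrete fibration, since $\VCat(\cT,\El P)$ is the category of elements of $(f,g)\mapsto\cV(\un,\int_tP(ft,gt))$. Taking $\cT$ to be the unit, every discrete fibration has $\cE_0\cong\el Q$, where $Q(a,b)$ is the set of objects over $(a,b)$.

For the rest of this subsection, let $\cE\to\cA\times\cB$ be any span of saturated $\cV$-categories with $\cE_0=\el Q$, and fix tensors in $\cA$ and $\cB$. The projections preserve tensors, and isomorphisms of $\cA_0\times\cB_0$ lift uniquely to $\cE_0$. So $z=(a,b,x)$ has a unique tensor lying over the chosen ones, which we write as $d\otimes z=(d\otimes a,d\otimes b,d\otimes x)$. Initial objects and coproducts can be normalized in the same way.

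\begin{lemma}\label{lem:square}
For $z=(a,b,x)$ and $z'=(a',b',x')$ in $\cE$, there is a pullback of linear presheaves
\[\begin{tikzcd}
N\cE(z,z')\ar[r]\ar[d] & N\cB(b,b')\ar[d]\\
N\cA(a,a')\ar[r] & Q(-\otimes a,b'),
\end{tikzcd}\]
in which $f\colon d\otimes a\to a'$ is sent to $x'\cdot f$ and $g\colon d\otimes b\to b'$ is sent to $g\cdot(d\otimes x)$.
\end{lemma}

\begin{proof}
The second assignment is natural in $d$ because, for $k\colon d'\to d$, the pair $(k\otimes a,k\otimes b)$ is a morphism $d'\otimes z\to d\otimes z$. The square is a pullback because $\cV(d,\cE(z,z'))=\cE_0(d\otimes z,z')$. As $-\otimes a\colon\cD\to\cA$ preserves absolute colimits, it remains to see that each $Q(-,b)$ is linear.

If $\cV$ is pointed, let $(0,0,x_0)$ be initial in $\cE$. For $t\in Q(0,b)$, the unique morphism to $(0,b,t)$ lies over $(\id,!)$. So $Q(0,b)=\{!\cdot x_0\}$.

If $\cV$ is semiadditive, let $x_i\in Q(a_i,b)$ for $i=1,2$, and let $(a_1\oplus a_2,b\oplus b,s)$ be the coproduct of the objects $(a_i,b,x_i)$. An element $t\in Q(a_1\oplus a_2,b)$ restricts to $x_1$ and $x_2$ if and only if $(\id,\nabla)$ is a morphism from this coproduct to $(a_1\oplus a_2,b,t)$. This happens exactly for $t=\nabla\cdot s$.
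\end{proof}

\begin{lemma}\label{lem:underlying}
If $\cD$ is a strong generator, then $\cE\to\cA\times\cB$ is a discrete fibration.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:square}, each $\cE(z,z')$ is a subobject of $\cA(a,a')\times\cB(b,b')$. Factorization through it can be tested on maps out of $\cD$. Hence a $\cV$-functor $\cT\to\cE$ over $(f,g)$ is a family $x_t\in Q(ft,gt)$ such that
\begin{equation}\label{eq:family}
x_s\cdot f(\varphi)=g(\varphi)\cdot(d\otimes x_t)\qquad\text{for all }\varphi\colon d\to\cT(t,s).
\end{equation}
A $\cV$-natural transformation between two such families is a pair $(\alpha,\beta)$ of $\cV$-natural transformations with $x'_t\cdot\alpha_t=\beta_t\cdot x_t$. So it suffices to show that \eqref{eq:family} is preserved by the actions of $\alpha\colon f'\Rightarrow f$ and $\beta\colon g\Rightarrow g'$.

Tensoring the morphism $(\alpha_t,\id)\colon x_t\cdot\alpha_t\to x_t$ with $d$ gives $d\otimes(x_t\cdot\alpha_t)=(d\otimes x_t)\cdot(d\otimes\alpha_t)$. By $\cV$-naturality of $\alpha$,
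\[ x_s\cdot\alpha_s\cdot f'(\varphi)=x_s\cdot f(\varphi)\cdot(d\otimes\alpha_t)=g(\varphi)\cdot\bigl(d\otimes(x_t\cdot\alpha_t)\bigr). \]
In the same way $d\otimes(\beta_t\cdot x_t)=(d\otimes\beta_t)\cdot(d\otimes x_t)$, which gives the claim for $\beta$.
\end{proof}

\section{Full faithfulness}

The counit $\varepsilon$ is governed by density of $\cD$. We compare enriched and ordinary presheaves in \S\ref{sub:under}, and deduce the criterion in \S\ref{sub:emb}.

\subsection{Underlying presheaves}\label{sub:under}
The functor $(\cP\cC)_0\to[\cC_0^{\op},\Set]$, $F\mapsto F_0$, has a left adjoint $L_\cC$, which sends $Q$ to the conical colimit of $yc$ over the elements $(c,x)$ of $Q$; compare \cite{LT}. Call a map $Q\to NX$ in $\hD$ a \emph{reflection} if its transpose $LQ\to X$ is invertible.

\begin{prop}\label{prop:under}
Suppose that $\cD$ is dense and $\cC$ is saturated.
\begin{rome}
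\item For every presheaf $Q$ on $\cC_0$ and every $a\in\cC$, the unit induces a reflection
\[ Q(-\otimes a)\longrightarrow(L_\cC Q)_0(-\otimes a)\cong N\bigl((L_\cC Q)a\bigr). \]
\item The functor $F\mapsto F_0$ is fully faithful.
\end{rome}
\end{prop}

\begin{proof}
(i) The transpose $L(Q(-\otimes a))\to(L_\cC Q)a$ is a natural map between cocontinuous functors of $Q$. For $Q=\cC_0(-,c)$ it is the counit $LN\cC(a,c)\to\cC(a,c)$, which is invertible by density.

(ii) Take $Q=F_0$. Then $Q(-\otimes a)\cong N(Fa)$ is already a nerve, so the reflection in (i) is invertible. By a triangle identity, $N$ inverts the counit $(L_\cC F_0)a\to Fa$. Hence this counit is invertible.
\end{proof}

\begin{prop}\label{prop:real}
Suppose that $\cD$ is dense. Let $\cE\to\cA\times\cB$ be a discrete fibration of saturated $\cV$-categories with $\cE_0=\el Q$, and let $\kappa\colon Q\to|\cE|_0$ be the action of $\eta$ on objects. Then, for all $a$ and $b$,
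\[ \kappa\colon Q(-\otimes a,b)\longrightarrow|\cE|_0(-\otimes a,b)\cong N\bigl(|\cE|(a,b)\bigr) \]
is a reflection.
\end{prop}

\begin{proof}
For $F\in\cP\cA$ there are natural bijections
\begin{align*}
\{|\cE|(-,b)\Rightarrow F\} &\cong\{\cB(q-,b)\Rightarrow Fp\} && \text{by the definition of }|\cE|\\
&\cong\{\cB_0(q-,b)\Rightarrow F_0p\} && \text{by Proposition~\ref{prop:under}(ii) for }\cE\\
&\cong\{Q(-,b)\Rightarrow F_0\} && \text{as $Q$ is the realization of }\cE_0.
\end{align*}
The composite sends $\theta$ to $\theta_0\circ\kappa$. So $\kappa$ exhibits $|\cE|(-,b)$ as $L_\cA(Q(-,b))$, and Proposition~\ref{prop:under}(i) applies.
\end{proof}

\subsection{The embedding theorem}\label{sub:emb}

\begin{theorem}\label{thm:dense}
The following are equivalent:
\begin{rome}
\item the category $\cD$ is dense in $\cV$,
\item the functor $\El\colon\Prof(\cA,\cB)\to\VCat_{/\cA\times\cB}$ is fully faithful for all saturated $\cA$ and $\cB$,
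\item this functor is fully faithful for $\cA=\cB=\cD$.
\end{rome}
\end{theorem}

\begin{proof}
Assume (i), and apply Proposition~\ref{prop:real} to $\El P$, which is saturated by Lemma~\ref{lem:create}. Here $Q(-\otimes a,b)\cong NP(a,b)$ is a nerve, so the reflection $\kappa$ is invertible. By a triangle identity, $N(\varepsilon_{a,b})$ is its inverse. Hence $\varepsilon$ is invertible, which proves (ii). Clearly (ii) implies (iii).

Assume (iii). A $\cV$-functor into $\El P_Y$ over $\cD\times\cD$ is determined by its action on objects, because the hom-objects of $\El P_Y$ are subobjects of those of $\cD\times\cD$. Thus two maps $X\to Y$ with the same nerve induce the same $\cV$-functor $\El P_X\to\El P_Y$, and are equal. So $N$ is faithful.

Let $\theta\colon NX\to NY$ be a map. It sends an object $x\colon a\otimes b^\vee\to X$ of $\El P_X$ to an object $\theta x$ of $\El P_Y$. A map $d\to[a,a']\times[b,b']$ is a pair $f\colon d\otimes a\to a'$ and $g\colon d\otimes b'^\vee\to b^\vee$. It factors through $H=(\El P_X)(x,x')$ if and only if
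\[ x'\circ(f\otimes b'^\vee)=x\circ(a\otimes g)\colon d\otimes a\otimes b'^\vee\to X, \]
where the symmetry is suppressed. By naturality, this equation then also holds for $\theta x$ and $\theta x'$. The maps $d\to H$ are jointly epic, since $N$ is faithful. So $H$ is contained in the equalizer $(\El P_Y)(\theta x,\theta x')$. Thus $\theta$ defines a $\cV$-functor over $\cD\times\cD$. By (iii) it comes from a map $X\to Y$, and the objects with $b=\un$ show that the nerve of this map is $\theta$.
\end{proof}

\section{Equivalence between profunctors and discrete fibrations}

This section contains the classification. We prove sufficiency in \S\ref{sub:suff} and necessity in \S\ref{sub:nec}. We then treat Cauchy complete $\cV$-categories in \S\ref{sub:cauchy} and give examples in \S\ref{sub:ex}.

\begin{defn}\label{def:GC}
The base $\cV$ \textbf{has a Grothendieck construction} if, for all saturated $\cA$ and $\cB$,
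\begin{enumerate}
\item $\varepsilon\colon|\El P|\to P$ is invertible for every $P\in\Prof(\cA,\cB)$, and
\item $\eta\colon\cE\to\El|\cE|$ is a Morita equivalence for every saturated discrete fibration $\cE\to\cA\times\cB$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{rome}
\item the base $\cV$ has a Grothendieck construction,
\item the two conditions of Definition~\ref{def:GC} hold for $\cA=\cB=\cD$,
\item the nerve is an equivalence between $\cV$ and the category of linear sheaves on $\cD_0$,
\item the nerve is fully faithful and $L\colon\Lin(\cD)\to\cV$ preserves finite limits.
\end{rome}
\end{theorem}

Clearly (i) implies (ii). If (iii) holds, then by Proposition~\ref{prop:sheaves}(iii) the functor $L\colon\Lin(\cD)\to\cV$ is sheafification, so (iv) holds. Two implications remain.

\subsection{From exactness to the equivalence}\label{sub:suff}

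\begin{proof}[Proof that \textup{(iv)} implies \textup{(i)}]
Condition (1) holds by Theorem~\ref{thm:dense}. Let $\cE$ be a saturated discrete fibration with $\cE_0=\el Q$, and put $P=|\cE|$ and $\cC=\El P$.

\emph{The unit is fully faithful.} Fix $z=(a,b,x)$ and $z'=(a',b',x')$. The $\cV$-functor $\eta$ lies over $\cA\times\cB$, so it preserves the normalized tensors. It therefore maps the pullback of Lemma~\ref{lem:square} for $z,z'$ to the one for $\eta z,\eta z'$. This map is the identity on $N\cA(a,a')$ and $N\cB(b,b')$. On the bottom right corner it is
\[ \kappa\colon Q(-\otimes a,b')\to NP(a,b'), \]
which $L$ inverts by Proposition~\ref{prop:real}. Both squares consist of linear presheaves, so $L$ preserves both pullbacks. Hence $LN(\eta_{z,z'})$ is invertible, and so is $\eta_{z,z'}$.

\emph{The unit satisfies the hypothesis of Lemma~\ref{lem:morita}.} Let $w=(a,b,t)\in\cC$, with $t\colon\un\to P(a,b)$. Form the pullback of linear presheaves
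\[\begin{tikzcd}
S\ar[r]\ar[d] & Q(-\otimes a,b)\ar[d,"\kappa"]\\
N\un\ar[r,"Nt"'] & NP(a,b).
\end{tikzcd}\]
The functor $L$ preserves it and inverts $\kappa$, so $LS\to\un$ is invertible. An element of $S(d)$ is a pair of a map $u\colon d\to\un$ and an element $x\in Q(d\otimes a,b)$ with $\kappa(x)=t\cdot(u\otimes a)$. The maps $u$ arising in this way form a colimit cocone, and hence a cover.

Fix such a pair and put $e=(d\otimes a,b,x)\in\cE$. The morphism $u\otimes w$ of $\cC_0$ lies over $(u\otimes a,u\otimes b)$. Thus $(u\otimes b)\cdot(d\otimes t)=t\cdot(u\otimes a)=\kappa(x)$, and $u\otimes w$ factors as
\[ d\otimes w\xrightarrow{(\id,\,u\otimes b)}\eta e\xrightarrow{(u\otimes a,\,\id)}w. \]
By \eqref{eq:points}, this says that $\id_w\circ u\colon d\to\cC(w,w)$ factors through $\cC(\eta e,w)\otimes\cC(w,\eta e)$, and therefore through $\mu_{w,w}$. Lemma~\ref{lem:morita} now shows that $\eta$ is a Morita equivalence.
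\end{proof}

\subsection{From the equivalence to exactness}\label{sub:nec}
For the converse we need discrete fibrations that are not already known to be categories of elements. We build them from presheaves on $\cD_0$.

\begin{constr}\label{constr:EQ}
Suppose that $\cD$ is dense. Equip $\hD$ with Day convolution, so that $h$ and $L$ are strong symmetric monoidal \cite{IK}. Then $L\dashv N$ is a monoidal adjunction with invertible counit, and $[Q,NY]\cong N[LQ,Y]$. Consequently, change of base $N_*$ identifies $\cV$-categories with the $\hD$-categories whose hom-objects are isomorphic to nerves. It preserves underlying categories, and $N_*\cD$ is the full sub-$\hD$-category of $\hD$ on the representables.

For a linear presheaf $Q$, consider the $\hD$-profunctor on $N_*\cD$ given by
\[ (a,b)\longmapsto[ha,Q\otimes hb]\cong Q(-\otimes a\otimes b^\vee). \]
Its $\hD$-category of elements has objects $(a,b,x)$ with $x\in Q(a\otimes b^\vee)$, and hom-objects
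\begin{equation}\label{eq:homs}
N[a,a']\times_{Q(-\otimes a\otimes b'^\vee)}N[b,b'].
\end{equation}
We call $Q$ \textbf{admissible} if all of these are isomorphic to nerves. In that case this $\hD$-category comes from a span of $\cV$-categories $\cE_Q\to\cD\times\cD$, whose underlying span is the category of elements of $(a,b)\mapsto Q(a\otimes b^\vee)$.
\end{constr}

\begin{lemma}\label{lem:EQ}
If $Q$ is admissible, then $\cE_Q$ is a saturated discrete fibration. Every linear subpresheaf of a nerve is admissible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:create} for the base $\hD$, the $\hD$-category $N_*\cE_Q$ has tensors by the dualizable objects $hd$. Since $[hd,NY]\cong N[d,Y]$, these are tensors by $d$ in $\cE_Q$. So $\cE_Q$ also has cotensors by the strong generator $\cD$, and ordinary colimits in its underlying category are enriched colimits \cite[\S 3.8]{Kelly}.

If $\cV$ is pointed, then $Q(0\otimes b^\vee)$ is a singleton for every $b$. So there is a unique object over $(0,0)$, and it is initial.

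If $\cV$ is semiadditive, take objects $(a_i,b_i,x_i)$ for $i=1,2$. By linearity, there is a unique object $s$ over $(a_1\oplus a_2,b_1\oplus b_2)$ with $s\cdot\iota_i=\iota_i\cdot x_i$ for both injections. Again by linearity, an equation $x'\cdot f=g\cdot s$ holds if and only if $x'\cdot f\iota_i=g\iota_i\cdot x_i$ for both $i$. So $s$ is the coproduct.

Thus $\cE_Q$ is saturated, and it is a discrete fibration by Lemma~\ref{lem:underlying}.

Finally, if $Q\subset NX$, then \eqref{eq:homs} is also the pullback over $N[a\otimes b'^\vee,X]$. It is a nerve because $N$ is fully faithful and preserves pullbacks.
\end{proof}

\begin{prop}\label{prop:effective}
Assume \textup{(ii)} of Theorem~\ref{thm:main}. Then every admissible linear sheaf $Q$ is isomorphic to a nerve.
\end{prop}

\begin{proof}
The category $\cD$ is dense by Theorem~\ref{thm:dense}, so Construction~\ref{constr:EQ} applies. Put $P=|\cE_Q|$, $\cC=\El P$ and $X=P(\un,\un)$. By Lemma~\ref{lem:EQ} and the hypothesis, $\eta\colon\cE_Q\to\cC$ is a Morita equivalence. On the objects over $(d,\un)$ it gives a natural map
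\[ \kappa\colon Q(d)\longrightarrow P_0(d,\un)\cong\cV(d,X). \]
Both $Q$ and $NX$ are sheaves, so it suffices to show that $\kappa$ is injective and locally surjective.

If $\eta z=\eta z'$, full faithfulness gives a morphism $z\to z'$ over the identities, and so $z=z'$. Hence $\kappa$ is injective.

Let $t\colon d\to X$, and let $w=(d,\un,t)\in\cC$. Since $\mu_{w,w}$ is invertible, the composition maps $\cC(\eta e,w)\otimes\cC(w,\eta e)\to\cC(w,w)$ form a cover. The maps from $\cD$ into any object form a cover as well. Hence so do the composites
\[ c:=c_2\otimes c_1\xrightarrow{\ \psi\otimes\varphi\ }\cC(\eta e,w)\otimes\cC(w,\eta e)\longrightarrow\cC(w,w), \]
with $c_1,c_2\in\cD$. The map $q\colon\cC(w,w)\to[\un,\un]\cong\un$ is split by $\id_w$. Composing with it, we obtain a cover consisting of maps $u\colon c\to\un$.

Fix one of these. The map $c\to\cC(w,w)$ corresponds to a morphism $c\otimes w\to w$ whose second component is $u$. This morphism factors through $c_2\otimes\eta e=\eta(c_2\otimes e)$. Write $c_2\otimes e=(a',b',x')$, and write the factorization as
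\[ c\otimes w\xrightarrow{(f,g)}(a',b',\kappa x')\xrightarrow{(f',g')}w,\qquad g'g=u. \]
The pair $(u\otimes d,u)$ is also a morphism $c\otimes w\to w$, namely $u\otimes w$. Therefore
\[ t\cdot(u\otimes d)=u\cdot(c\otimes t)=g'\cdot g\cdot(c\otimes t)=g'\cdot\kappa(x')\cdot f=\kappa(g'\cdot x'\cdot f). \]
So $t\cdot(u\otimes d)$ lies in the image of $\kappa$ for all $u$ in a cover. This is local surjectivity.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
The nerve is fully faithful by Theorem~\ref{thm:dense}, and it takes values in linear sheaves by Proposition~\ref{prop:sheaves}(i). We apply Proposition~\ref{prop:effective} twice.

First, a linear sheaf contained in a nerve is admissible by Lemma~\ref{lem:EQ}, and is therefore a nerve.

Now let $Q$ be any linear sheaf. By Proposition~\ref{prop:sheaves}, the pullback \eqref{eq:homs} is a linear sheaf. It is contained in $N([a,a']\times[b,b'])$, so it is a nerve by the first step. Hence $Q$ is admissible, and is therefore a nerve.
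\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:giraud}
An additive base has a Grothendieck construction if and only if it is a Grothendieck abelian category generated by $\cD$. A base that is not pointed has one if and only if it is a Grothendieck topos generated by $\cD$.
\end{cor}

\begin{proof}
If $\cV$ is additive, then $\Lin(\cD)$ is the category of additive functors $\cD_0^{\op}\to\Ab$. If $\cV$ is not pointed, it is $\hD$. Left exact localizations of these are Grothendieck abelian categories and Grothendieck toposes, respectively, and they are generated by the images of the representables.

Conversely, take a small generating full subcategory of a Grothendieck abelian category or of a Grothendieck topos. Its nerve, with values in additive presheaves or in presheaves of sets respectively, is fully faithful and has a left exact left adjoint. These are the theorems of Gabriel--Popescu, in the many-object form \cite{Lowen}, and of Giraud \cite[Appendix]{MM}. So Theorem~\ref{thm:main}(iv) holds.
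\end{proof}

\subsection{Cauchy complete categories}\label{sub:cauchy}

\begin{theorem}\label{thm:cauchy}
Each of the following conditions implies the next:
\begin{rome}
\item the base $\cV$ has a Grothendieck construction,
\item for all Cauchy complete $\cA$ and $\cB$, the functor $\El$ is an equivalence from $\Prof(\cA,\cB)$ to the full subcategory of $\VCat_{/\cA\times\cB}$ on the Cauchy complete discrete fibrations,
\item every profunctor between Cauchy complete $\cV$-categories is isomorphic to the realization of a span,
\item the category $\cD$ is a strong generator.
\end{rome}
If $\cV$ is a Grothendieck abelian category or a Grothendieck topos, they are all equivalent.
\end{theorem}

\begin{proof}
Assume (i). Then $\El$ is fully faithful, and its values are Cauchy complete by Lemma~\ref{lem:create}. Let $\cE$ be a Cauchy complete discrete fibration. The Morita equivalence $\eta$ induces an equivalence of Cauchy completions, so it is an equivalence. It is injective on objects, as in the proof of Proposition~\ref{prop:effective}. It is surjective on objects because isomorphisms of $\cA_0\times\cB_0$ lift uniquely to both spans. So $\eta$ is invertible, which proves (ii).

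If (ii) holds, then $P\cong|\El P|$, which gives (iii). If $P_X\cong|\cE|$, then $X\cong|\cE|(\un,\un)$ is covered by the dualizable objects $(qe)^\vee\otimes pe$. So (iii) implies (iv).

The last assertion follows from Corollary~\ref{cor:giraud}, since a pointed topos is trivial and hence abelian.
\end{proof}

Together with the equivalence $\Prof(\overline\cC,\cD)\simeq(\cP\cC)_0$ of Example~\ref{ex:PX}, this proves Theorem~\ref{thmB}. For general $\cV$, we do not claim that (ii) implies (i).

\subsection{Examples}\label{sub:ex}

\begin{ex}
The following bases have a Grothendieck construction.
\begin{enumerate}
\item The category $\Set$, where we recover the classical equivalence. More generally, presheaves on a small compact closed category under Day convolution. Also pointed sets and commutative monoids, for which $\cV\simeq\Lin(\cD)$.
\item Modules, graded modules and chain complexes over a commutative ring. Also Mackey functors for a finite group, and the ind-completion of any symmetric tensor category. For chain complexes, Theorem~\ref{thmB} identifies dg bimodules between Cauchy complete dg categories with Cauchy complete discrete fibrations of dg categories.
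\item The category $\QCoh(S)$, exactly when vector bundles generate it, that is, when $S$ has the resolution property. This holds for quasi-projective varieties. It fails for the affine plane with doubled origin \cite{Totaro}.
\end{enumerate}
\end{ex}

\begin{ex}
The unit $\eta$ need not be an equivalence, even when it is a Morita equivalence. Let $\cV=\QCoh(\mathbb P^1_k)$ for a field $k$, and let $Q\subset N\cO$ consist of the maps that lift along a surjection $\cO(-1)^2\to\cO$. Then $Q$ is linear and $LQ=\cO$, so $|\cE_Q|\cong P_\cO$. Over $(\cO,\cO)$, the fibration $\cE_Q$ has a single object, while $\El P_\cO$ has one for each element of $k$. Cauchy completion supplies the sections that lift only locally.
\end{ex}

\begin{ex}
Suppose that $\un$ is terminal, as happens for every cartesian base. If $d$ is dualizable, then $d\otimes-$ is a right adjoint, so $d\cong d\otimes\un$ is terminal. By Theorem~\ref{thm:main}, $\cV$ has a Grothendieck construction only if it is a left exact localization of $\Set$, that is, $\Set$ or the trivial category. For $n$-categories with $n\geq1$ and for simplicial sets, even Theorem~\ref{thm:cauchy}(iv) fails. For these leading examples of \cite{MSV}, adjoining absolute colimits cannot replace the passage to internal categories.
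\end{ex}

\section{The representation theorem}

We turn to question (B). The \emph{ordinary category of elements} $\el F_0$ of a presheaf $F\in\cP\cC$ has as objects the pairs $(c,x)$ with $x\colon\un\to Fc$. Such a pair \emph{represents} $F$ if the induced map $yc\to F$ is invertible. A representing pair is always terminal in $\el F_0$.

\begin{theorem}\label{thm:rep}
The following are equivalent:
\begin{rome}
\item the category $\cD$ is a strong generator,
\item for every saturated $\cC$ and every $F\in\cP\cC$, each terminal object of $\el F_0$ represents $F$.
\end{rome}
\end{theorem}

\begin{proof}
If $(c,x)$ is terminal, then $\cC_0(d\otimes a,c)\to F_0(d\otimes a)$ is bijective for all $d$ and $a$. By \eqref{eq:points}, the nerve inverts $\cC(a,c)\to Fa$. So (i) implies (ii).

Conversely, assume (ii), and let $m\colon X\to Y$ be inverted by $N$. Let $\Sigma X$ be the $\cV$-category with objects $0$ and $1$, with endomorphism objects $\un$, with $\Sigma X(0,1)=X$, and with $\Sigma X(1,0)$ initial. Let $G$ be the presheaf with $G1=\un$, $G0=Y$ and action $m$. The canonical map $x\colon y1\to G$ has components $\id_\un$ and $m$.

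Consider the presheaves $H$ such that every map $d\otimes H\to G$, with $d\in\cD$, factors uniquely through $x$. They include $y0$ and $y1$, and they are closed under conical colimits and under tensors by $\cD$. Hence they include the smallest saturated full subcategory $\cC\subset\cP(\Sigma X)$ containing the representables.

Let $F$ be the restriction of $\cP(\Sigma X)(-,G)$ to $\cC$. We have shown that $(y1,x)$ is terminal in $\el F_0$. So it represents $F$, and evaluation at $y0$ shows that $m$ is invertible.
\end{proof}

\begin{ex}
The conditions in Theorems~\ref{thmA}, \ref{thmC} and~\ref{thmD} are successively strictly weaker. In torsion-free abelian groups, $\cD$ consists of the finitely generated free groups and is dense, but the base is not abelian. In possibly empty affine spaces over a field, with their usual tensor product, $\cD$ consists of the point. This is a strong generator, but it is not dense.
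\end{ex}

\section{Weighted limits and Kan extensions}

We answer question (C) in \S\ref{sub:conical}. In \S\ref{sub:kan} we show that, when $\cD$ is dense, comma objects compute composites of profunctors and pointwise Kan extensions just as they do in $\Cat$.

\subsection{Weighted limits as conical limits}\label{sub:conical}
Let $W\colon\cI\to\cV$ and $G\colon\cI\to\cC$ be $\cV$-functors, where $\cC$ may be large. Evaluation at the elements of $W_0$ gives a map
\begin{equation}\label{eq:cones}
[\cI,\cV]\bigl(W,\cC(c,G-)\bigr)\longrightarrow\lim_{(i,x)\in\el W_0}\cC(c,Gi),
\end{equation}
which is $\cV$-natural in $c$. When it is invertible for all $c$, the $W$-weighted limits of $G$ are the conical $\cV$-limits of $\el W_0\to\cI_0\to\cC_0$.

\begin{theorem}\label{thm:conical}
The map \eqref{eq:cones} is invertible for all saturated $\cI$ and all $W$, $G$ and $c$ if and only if $\cD$ is dense.
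\end{theorem}

\begin{proof}
If $\cD$ is dense, Proposition~\ref{prop:under}(ii) for $\cI^{\op}$ says that $W$ is the conical colimit of the representables $\cI(i,-)$ over $(\el W_0)^{\op}$. Mapping this colimit into $\cC(c,G-)$ shows that \eqref{eq:cones} is invertible.

Conversely, take $\cI=\cD^{\op}$ and $W=[-,X]$, and let $G\colon\cD^{\op}\to\cV^{\op}$ be the inclusion. At $c=Y$, the map \eqref{eq:cones} is $[X,Y]\to\lim_{d\to X}[d,Y]$. Its invertibility for all $X$ and $Y$ implies that $N$ is fully faithful.
\end{proof}

\begin{rem}
If $\cC$ is Cauchy complete, no hypothesis on $\cI$ is needed. Both $W$ and $G$ extend to $\overline\cI$, and the object of weighted cones does not change. So, when $\cD$ is dense, every weighted limit in a Cauchy complete $\cV$-category is a single conical limit.
\end{rem}

\subsection{Composites and Kan extensions}\label{sub:kan}

\begin{cor}
Suppose that $\cD$ is dense. Let $P\in\Prof(\cA,\cB)$ and $P'\in\Prof(\cB,\cC)$, with $\cA$, $\cB$ and $\cC$ saturated. Then the realization of the span $\El P\times_\cB\El P'\to\cA\times\cC$ is the composite profunctor $\int^bP'(b,-)\otimes P(-,b)$.
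\end{cor}

\begin{proof}
As a span over $\El P\times\cC$, the pullback is $\El(P'(q-,-))$. Its realization there is $P'(q-,-)$ by Theorem~\ref{thm:dense}. By the Yoneda lemma and the same theorem, its realization over $\cA\times\cC$ is
\[ \int^zP'(qz,c)\otimes\cA(a,pz)\cong\int^bP'(b,c)\otimes|\El P|(a,b)\cong\int^bP'(b,c)\otimes P(a,b).\qedhere \]
\end{proof}

Consider $j\colon\cA\to\cB$, $f\colon\cA\to\cC$, $l\colon\cB\to\cC$ and $\alpha\colon f\Rightarrow lj$ in the $2$-category of saturated $\cV$-categories. In the usual enriched sense, $\alpha$ is a pointwise left Kan extension if the induced maps
\[ \theta_{b,c}\colon\cC(lb,c)\longrightarrow\cP\cA\bigl(\cB(j-,b),\cC(f-,c)\bigr) \]
are invertible. In Street's sense \cite{Str74}, it is one if, for every $g\colon\cT\to\cB$ in this $2$-category, its pasting with the comma square of $j$ and $g$ exhibits $lg$ as a left extension of $fp$ along $q$. The argument below is of the kind used by Koudenburg \cite{Kou} for equipments with opcartesian tabulations.

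\begin{cor}\label{cor:kan}
If $\cD$ is dense, the two notions of pointwise Kan extension agree.
\end{cor}

\begin{proof}
The comma object of $j$ and $g$ is $\El\cB(j-,g-)$, which is saturated. For $k\colon\cT\to\cC$, a transformation $fp\Rightarrow kq$ is a $\cV$-functor from this comma object to $\El\cC(f-,k-)$ over $\cA\times\cT$. By Theorem~\ref{thm:dense}, this is a map of profunctors $\cB(j-,g-)\to\cC(f-,k-)$. So Street's condition says that $\cV(\un,\int_t\theta_{gt,kt})$ is bijective for all $g$ and $k$. This certainly holds if $\theta$ is invertible.

Conversely, take $\cT=\cD$, $g=-\otimes b$ and $k=-\otimes(d^\vee\otimes c)$. By Morita invariance, an end over $\cD$ is the value at $(\un,\un)$. Since $d^\vee\otimes c$ is the cotensor of $c$ by $d$, Street's condition says that $\cV(d,\theta_{b,c})$ is bijective. This holds for all $d\in\cD$, so $\theta_{b,c}$ is invertible.
\end{proof}

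\end{document}
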